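\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Main Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\lm}{\mathsf{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[$C^*$-algebras with Hausdorff spectrum]{The isomorphic classification of unital and stable $C^*$-algebras with Hausdorff spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
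We generalize the theorems of Milutin and of Bessaga and Pe\l czy\'nski by classifying, up to isomorphism of Banach spaces, the separable unital $C^*$-algebras with Hausdorff spectrum and the separable stable $C^*$-algebras with Hausdorff spectrum. The invariants are sets of transfinite words in three derivations of the spectrum. In both classes we also decide when one algebra is isomorphic to a complemented subspace of another, and we prove that isomorphic algebras are completely isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The separable commutative $C^*$-algebras were classified as Banach spaces by Bessaga and Pe\l czy\'nski \cite{BP} and Milutin \cite{Mi}. Far from the commutative case, Arazy \cite{Ar} classified the matroid algebras, Power \cite{Po} the AF algebras which are not of type I, and Kirchberg \cite{Ki} all separable nuclear algebras which are not of type I. These results may be summarized as follows.

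\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item If $K$ is an uncountable compact metric space, $C(K)$ is isomorphic to $C[0,1]$.
\item If $K$ is a countably infinite compact metric space, $C(K)$ is isomorphic to $C[0,\omega^{\omega^\xi}]$ for exactly one countable ordinal $\xi$.
\item Any two separable nuclear $C^*$-algebras which are not of type I are completely isomorphic.
\end{enumerate}
\end{theorem}

This leaves the problem of classifying the separable type I algebras. Power \cite{Po} discussed it for AF algebras, listed nine basic examples, and suggested that ordinal parameters should be needed as well. See also Rosenthal's survey \cite{Ro}. The Dunford--Pettis property detects infinite dimensional irreducible representations \cite{Ha,CI}, and Cheng and Yu \cite{CY} computed the Szlenk index of a $C^*$-algebra from the Cantor--Bendixson index of its spectrum. These invariants are far from complete, even when the spectrum is Hausdorff. We solve the problem for the unital algebras with Hausdorff spectrum and for the stable ones.

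Let $A$ be a separable $C^*$-algebra with Hausdorff spectrum $X$. Write $a(x)$ for the image of $a\in A$ in the irreducible representation $x$, and $d(x)$ for the dimension of that representation. For a locally closed set $Z\subset X$, define
\begin{itemize}
\item $D_\lc(Z)$ to be the set of non-isolated points of $Z$,
\item $D_\lp(Z)$ to be the set of points of $Z$ having no countable neighborhood in $Z$,
\item $D_\lm(Z)$ to be the set of $x\in Z$ such that, whenever $a(x)\neq0$, the function $y\mapsto\operatorname{rank}a(y)$ is unbounded on every neighborhood of $x$ in $Z$.
\end{itemize}
The third derivation comes from the theory of bounded trace ideals \cite{ASS}. If $A$ is unital, it removes the points at which $d|_Z$ is locally bounded. A \emph{word} is a function from a countable ordinal into $\{\lc,\lp,\lm\}$. For a word $w$, we obtain $D_w(Z)$ by applying the derivations in the order prescribed by $w$ and intersecting at limit stages. With $w^k$ denoting the concatenation of $k$ copies of $w$, put
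\begin{align*}
I(A)&=\{w: D_{w^k}(X)\neq\varnothing\text{ for every }k\in\nn\},\\
J(A)&=\{w: d\text{ is unbounded on }D_{w^k}(X)\text{ for every }k\in\nn\}.
\end{align*}
We call $A$ \emph{locally unital} if its quotient corresponding to any compact subset of $X$ is unital. Unital algebras and commutative algebras have this property. We write $\kk$ for the compact operators on $\ell_2$ and $\kk_0$ for the $c_0$-sum of the matrix algebras $M_n$, $n\in\nn$. Recall that $A$ is \emph{stable} if it is $*$-isomorphic to $\kk\otimes A$. Without further qualification, ``isomorphic'' refers to Banach spaces.

\begin{theorem*}
Let $A$ and $B$ be separable, infinite dimensional $C^*$-algebras with Hausdorff spectrum.
\begin{enumerate}[(i)]
\item Suppose both are locally unital. Then $A$ is isomorphic to a complemented subspace of $B$ if and only if $I(A)\subset I(B)$ and $J(A)\subset J(B)$. They are isomorphic if and only if $I(A)=I(B)$ and $J(A)=J(B)$.
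\item Suppose both are stable. Then $A$ is isomorphic to a complemented subspace of $B$ if and only if $I(A)\subset I(B)$. They are isomorphic if and only if $I(A)=I(B)$.
\end{enumerate}
In each case, the isomorphisms can be chosen to be complete isomorphisms and the projections to be completely bounded.
\end{theorem*}

For commutative algebras $J$ is empty. If $K$ is uncountable, $I(C(K))$ consists of all words omitting $\lm$, while $I(C[0,\omega^{\omega^\xi}])=\{\lc^\alpha:\alpha<\omega^\xi\}$. Thus the Main Theorem contains parts (i) and (ii) of Theorem \ref{known}. It also identifies the algebras which are accounted for by the obvious models.

\begin{corollary*}
Let $A$ be a separable, infinite dimensional $C^*$-algebra with Hausdorff spectrum $X$ which is locally unital or stable. The following are equivalent.
\begin{enumerate}[(i)]
\item $D_{\lm^k}(X)=\varnothing$ for some $k\in\nn$.
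\item $A$ is isomorphic to a complemented subspace of $\kk\otimes C[0,1]$.
\item $A$ is completely isomorphic to $C(K)$, to $C(K)\oplus(\kk_0\otimes C(L))$, or to $\kk\otimes C(K)$, for some compact metric spaces $K,L$.
\end{enumerate}
\end{corollary*}

These conditions fail already for a unital algebra with spectrum $[0,\omega^\omega]$. Moreover, words which mix different letters cannot be omitted from the invariants. Both examples are given in the last section.

As in \cite{BP}, we split algebras along closed sets and finish with the decomposition method. The splitting is organized by a theorem of Nash-Williams \cite{NW} on transfinite sequences. Two further results carry the proof. For the first, we attach to each bounded operator $R$ on a locally unital algebra a function $\tau_R$ on the spectrum, depending linearly on $R$, with $\tau_\id=1$.

\begin{theorem}\label{nulltheorem}
Let $A,B$ be separable, locally unital $C^*$-algebras with Hausdorff spectra $X,Y$, and suppose $D_w(Y)=\varnothing$. If $R:A\to A$ factors through the Banach space $\kk\otimes B$, then for every $\ee>0$ the set $\{|\tau_R|\geqslant\ee\}$ is covered by finitely many locally closed sets $Z\subset X$ with $D_w(Z)=\varnothing$.
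\end{theorem}

The proof uses a derivation in the style of Szlenk's \cite{Sz}, which terminates after finitely many steps because each step uses up a fixed part of the norm of the factorization. The second result produces factorizations of norm one, which can then be added in a $c_0$-sum.

\begin{theorem}\label{controltheorem}
Let $A\neq0$ be a separable, unital $C^*$-algebra with Hausdorff spectrum $X$. There exist $k\in\nn$ and words $w_1,\ldots,w_s$ with $D_{w_i}(X)\neq\varnothing$ having the following property. If $B$ is a separable, unital $C^*$-algebra with Hausdorff spectrum $Y$ and $D_{w_1\cdots w_s}(Y)$ has at least $k$ points, then $\id_A$ factors through $M_k\otimes B$ by unital completely positive maps.
\end{theorem}

\section{Definitions and background}

All $C^*$-algebras are separable, and all infinite direct sums are $c_0$-sums. The normalized trace of a matrix algebra is denoted by $\tr$, and $A^+$ is $A$ with a unit adjoined. For operator spaces we write $E\approx F$ for complete isomorphism, and $E\lesssim F$ if $\id_E$ factors through $F$ by completely bounded maps. Both relations are preserved by tensoring with $\kk$. If $E\lesssim F$ and $E\approx E\oplus E$, then $F\approx F\oplus E$. This gives the form of Pe\l czy\'nski's decomposition method which we use:
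\begin{equation}\label{pel}
c_0(E)\lesssim E,\quad c_0(F)\lesssim F,\quad E\lesssim F,\quad F\lesssim E\qquad\Longrightarrow\qquad E\approx F.
\end{equation}

From now on $A$ and $B$ have Hausdorff spectra $X$ and $Y$, and $d$ denotes the dimension function of either one. We refer to \cite{Di} for the following facts. The space $X$ is locally compact and second countable. The image of $A$ in the representation $x$ is the algebra $A_x$ of compact operators on the representation space $H_x$. The functions $x\mapsto\|a(x)\|$ belong to $C_0(X)$, and $A$ is a module over $C_0(X)$. Each locally closed $Z\subset X$ is the spectrum of a subquotient $A_Z$, which is an ideal if $Z$ is open and a quotient if $Z$ is closed. In the latter case we write $a|_Z$ for the image of $a$.

All these algebras are nuclear. By the Choi--Effros theorem \cite{CE}, for closed $F$ the quotient map $A\to A_F$ has a completely positive contractive right inverse, which can be taken unital when $A$ is unital and $F\neq\varnothing$. Hence
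\begin{equation}\label{split}
A\approx A_{X\setminus F}\oplus A_F,
\end{equation}
and $A_Z\lesssim A$ for every locally closed $Z$. Next, let $(\varphi_n)$ be a partition of unity on $X$ whose supports $K_n$ are compact and form a locally finite family. The complete contractions $a\mapsto(a|_{K_n})$ and $(a_n)\mapsto\sum\varphi_na_n$ show that
\begin{equation}\label{pou}
A\lesssim\bigoplus_nA_{K_n}.
\end{equation}

Let $\uu$ be the class of locally unital algebras with Hausdorff spectrum. It is closed under subquotients, countable direct sums, and tensoring with $M_n$. If $A\in\uu$, then $d$ is finite and $A$ contains $C_0(X)1$, so $A^+\in\uu$. Matrix algebras are semiprojective (see \cite{Lo}). Therefore each $x\in X$ has a compact neighborhood $V$ such that $A_V\to A_x$ has a unital $*$-homomorphic right inverse. Taking the relative commutant of its range, we can write
\[
A_V=A_x\otimes A',
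\]
where $A'\in\uu$ is unital, with spectrum $V$ and dimension function $d/d(x)$. We call such a decomposition a \emph{chart} at $x$. It restricts to all compact subsets of $V$, and for $a\in A$ the norm of $a(y)-(a(x)\otimes1)(y)$ tends to $0$ as $y\to x$. In particular, $d$ is lower semicontinuous and $x\mapsto\tr\,a(x)$ is continuous.

For words $u,w$, write $u\preceq w$ if $u=w\circ h$ for a strictly increasing map $h$ between their domains. The following properties of a locally closed set $Z$ follow by transfinite induction, and we use them without comment. The set $D_w(Z)$ is closed in $Z$ and increases with $Z$. If $O$ is open, $D_w(Z\cap O)=D_w(Z)\cap O$. We have $D_{uv}(Z)=D_v(D_u(Z))$, and $D_w(Z)\subset D_u(Z)$ whenever $u\preceq w$. Each of the three derivations removes all isolated points. We put
\[
W(Z)=\{w:D_w(Z)\neq\varnothing\}.
\]

Suppose $K\subset X$ is compact and $e\in A_K$ is a projection which vanishes nowhere. For $Z\subset K$, the set $D_\lm(Z)$ consists of the points at which $\operatorname{rank}e|_Z$ is not locally bounded. Indeed, if $a(x)\neq0$, some finite sum $\sum_{i=1}^neb_iac_ie$ equals $e$ at $x$. It is then invertible in the corner near $x$, so $\operatorname{rank}e\leqslant n\operatorname{rank}a$ near $x$. The converse follows by taking for $a$ an extension of $e$. In particular, $A_K$ and $eA_Ke$ define the same derivations, and for $A\in\uu$ the derivation $D_\lm$ removes exactly the points at which $d|_Z$ is locally bounded.

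\begin{proposition}\label{stable}
If $A\neq0$ is stable, there is $A_0\in\uu$ with $I(A_0)=I(A)$ and $A\approx\kk\otimes A_0$.
\end{proposition}

\begin{proof}
By functional calculus, a rank one projection in $A_x$ extends to a nowhere vanishing projection over a neighborhood of $x$. So we may choose the sets in \eqref{pou} such that each $A_{K_n}$ contains a nowhere vanishing, hence full, projection $e_n$. Let $A_0=\bigoplus_ne_nA_{K_n}e_n$. Since the interiors of the $K_n$ cover $X$, we have $W(X)=\bigcup_nW(K_n)$, and so $I(A_0)=I(A)$. By Brown's theorem \cite{Br}, a separable $C^*$-algebra is stably $*$-isomorphic to each of its full corners. Thus $\bigoplus_nA_{K_n}$ is $*$-isomorphic to $\kk\otimes A_0$, and $A\lesssim\kk\otimes A_0\lesssim c_0(A)$. Every stable algebra $E$ satisfies $c_0(E)\lesssim\kk\otimes E\approx E$, so \eqref{pel} applies.
\end{proof}

For unital algebras, write $A\sqsubseteq B$ if there are unital completely positive (u.c.p.) maps $T:A\to B$ and $S:B\to A$ with $ST=\id$. This relation is transitive and is preserved by finite direct sums and by tensoring with $M_n$. We have $M_k\otimes A\sqsubseteq M_n\otimes A$ for $k\leqslant n$. If $A\in\uu$ is unital, then $C(X)\sqsubseteq A$ by means of the trace, and $A_F\sqsubseteq A$ for non-empty closed $F$.

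\begin{lemma}\label{subhom}
Let $0\neq A\in\uu$ be unital, and suppose all values of $d$ divide $r\in\nn$. There are a compact metric space $Z$, a word $w\in W(X)$, and $k\in\nn$ such that $A\sqsubseteq M_r\otimes C(Z)$, and such that $C(Z)\sqsubseteq B$ for every unital $B\in\uu$ with $|D_w(Y)|\geqslant k$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is uncountable. Let $Z$ be the compact metrizable space of unital $*$-homomorphisms $\pi:A\to M_r$ which send $C(X)$ to the scalars. Each factors through a unique $A_x$, and $\pi\mapsto x$ is a continuous surjection whose fibers are the orbits under conjugation by $U(r)$. Evaluation embeds $A$ in the algebra of those $g\in C(Z,M_r)$ for which $g(u\pi u^*)=ug(\pi)u^*$ for all $u$ and $\pi$. This embedding is onto. Indeed, for such a $g$ the matrix $g(\pi)$ commutes with $\pi(A)'$, so it lies in $\pi(A)$. Hence $g$ agrees with an element of $A$ on each fiber, and a partition of unity on $X$ approximates $g$ uniformly by elements of $A$. Averaging over $U(r)$ now gives $A\sqsubseteq M_r\otimes C(Z)$. Take $w=\lp$ and $k=1$. If $D_\lp(Y)\neq\varnothing$, then $Y$ contains a Cantor set $\Delta$. Milutin's lemma (see \cite{Pe}) gives $C(Z)\sqsubseteq C(\Delta)$, and $C(\Delta)\sqsubseteq C(Y)\sqsubseteq B$.

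Now let $X$ be countable, and let $\alpha$ be the ordinal for which $D_{\lc^\alpha}(X)$ is finite and non-empty. We show by induction on $\alpha$ that $A\sqsubseteq M_r\otimes C(Z)$ for a countable compact $Z$ with $D_{\lc^\alpha}(Z)$ finite. For $\alpha=0$ take $Z=X$. For $\alpha>0$, we split $X$ into finitely many clopen sets and reduce to the case in which $D_{\lc^\alpha}(X)=\{x\}$ and $A=A_x\otimes A'$ is a chart. Then $A'=(\bigoplus_nA'_{X_n})^+$, where $(X_n)$ is a partition of $X\setminus\{x\}$ into compact open sets. Put $q=r/d(x)$. The inductive hypothesis gives maps $T_n,S_n$ witnessing $A'_{X_n}\sqsubseteq M_q\otimes C(Z_n)$, with $D_{\lc^\alpha}(Z_n)=\varnothing$. Let $\Gamma$ be a finite irreducible subgroup of $U(q)$, and let $Z$ be the one point compactification of $\bigsqcup_nZ_n\times\Gamma$. For $a\in A'$ and $g\in C(Z,M_q)$, put
\[
(Ta)|_{Z_n\times\{\gamma\}}=\gamma\,T_n(a|_{X_n})\,\gamma^*,\qquad
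(Sg)|_{X_n}=S_n\Bigl(\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma^*\,g|_{Z_n\times\{\gamma\}}\,\gamma\Bigr).
\]
As $n\to\infty$, these are uniformly close to $a(x)1$ and to $\tr(g(\infty))1$, respectively. So they define u.c.p. maps which witness $A'\sqsubseteq M_q\otimes C(Z)$. Tensoring with $A_x$ completes the induction.

Finally, take $w=\lc^\alpha$ and $k\geqslant|D_w(Z)|$. If $|D_w(Y)|\geqslant k$, then $Z$ embeds in $Y$. For countable $Y$ this follows from the Mazurkiewicz--Sierpi\'nski classification of countable compacta \cite{MS}, and otherwise $Y$ contains a Cantor set. Thus $C(Z)\sqsubseteq C(Y)\sqsubseteq B$.
\end{proof}

\section{Combinatorics}

In this section $X$ is the spectrum of an algebra in $\uu$. By the theorem of Nash-Williams \cite{NW}, transfinite sequences in a finite alphabet are well-quasi-ordered: for any words $w_1,w_2,\ldots$ there are $i<j$ with $w_i\preceq w_j$. In particular, every non-empty set of words has a $\preceq$-minimal member. Also, there is no infinite strictly decreasing sequence $W_1\supset W_2\supset\ldots$ of $\preceq$-downward closed sets of words, as one sees by choosing $w_i\in W_i\setminus W_{i+1}$. We may therefore argue by induction on the set $W(Z)$.

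Call a word $v$ \emph{indecomposable} if its length is a limit ordinal and $u^k\preceq v$ for every proper initial segment $u$ of $v$ and every $k\in\nn$.

\begin{lemma}\label{tails}
Every word of limit length has an indecomposable tail.
\end{lemma}

\begin{proof}
Let $v$ be $\preceq$-minimal among the non-empty tails. Then $v\preceq v'$ for every non-empty tail $v'$ of $v$. An embedding of $v$ in $v'$ sends a proper initial segment $u$ into a proper initial segment of $v'$. Repeating this $k$ times gives $u^k\preceq v$.
\end{proof}

Say a subset of $X$ is $w$-\emph{null} if it is covered by finitely many locally closed sets $Z$ with $D_w(Z)=\varnothing$. Finite unions of $w$-null sets are $w$-null, and $u$-null sets are $w$-null when $u\preceq w$.

\begin{lemma}\label{null}
If $Z$ is locally closed and $w$-null, then $D_{w^k}(Z)=\varnothing$ for some $k\in\nn$.
\end{lemma}

\begin{proof}
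Write $Z=\bigcup_{j=1}^n(F_{2j-1}\setminus F_{2j})$, where the $F_i$ are closed in $Z$ and each difference has empty $D_w$. Let $H_l$ be the set of points of $Z$ which lie in $F_i$ for at least $l$ indices $i$. It is closed in $Z$. Sorting the points of $H_l\setminus H_{l+1}$ by these indices partitions it into finitely many relatively closed, hence relatively open, sets. Each is contained in some $F_{2j-1}\setminus F_{2j}$. Thus $D_w(H_l\setminus H_{l+1})=\varnothing$, so $D_w(H_l)\subset H_{l+1}$. We may take $k=2n+1$.
\end{proof}

\begin{lemma}\label{baire}
For locally closed $Z$, the set $D_\lm(Z)$ is nowhere dense in $Z$. If $K$ is compact and $d$ is unbounded on $K$, then $\lm\in W(K)$ and $W(K)$ is not closed under concatenation.
\end{lemma}

\begin{proof}
The first assertion follows from Baire's theorem applied to the closed sets $\{d\leqslant n\}$. Since $K$ is second countable, it implies that $D_{\lm^\alpha}(K)=\varnothing$ for some countable $\alpha$. By compactness, $\lm\in W(K)$ and the least such $\alpha$ is a successor $\beta+1$. Then $\lm^\beta\in W(K)$, while $\lm^\beta\lm\notin W(K)$.
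\end{proof}

Call a non-empty, locally closed set $U$ \emph{uniform} if $W(U)$ is closed under concatenation, and either $d$ is bounded on $U$ or $d$ is unbounded on $D_w(U)$ for every $w\in W(U)$. If $U$ is uniform, then $W(U)\subset I(A)$. If moreover $d$ is unbounded on $U$, then $W(U)\subset J(A)$.

\begin{proposition}\label{uniform}
Every non-empty, locally closed $Z$ has a chain $Z=F_0\supset F_1\supset\ldots\supset F_s=\varnothing$ of relatively closed sets such that each $F_{j-1}\setminus F_j$ is uniform.
\end{proposition}

\begin{proof}
Let $\beta(Z)=0$ if $d$ is bounded on $Z$, and $\beta(Z)=1$ otherwise. We induct on the pair $(W(Z),\beta(Z))$, ordered lexicographically. If $Z$ is not uniform, it suffices to find a relatively closed $F$ such that both $F$ and $Z\setminus F$ have smaller pairs, since their chains can be joined.

If $u,v\in W(Z)$ and $uv\notin W(Z)$, take $F=D_u(Z)$. Then $v\notin W(F)$ and $u\notin W(Z\setminus F)$. In the remaining case, $\beta(Z)=1$ and $d$ is bounded on $F=D_w(Z)$ for some $w\in W(Z)$. Then $W(F)\subset W(Z)$, $\beta(F)=0$, and $w\notin W(Z\setminus F)$.
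\end{proof}

\section{Traces of operators}

Fix $A\in\uu$. For a linear map $\Phi:M_n\to M_n$, let $t(\Phi)$ be its trace divided by $n^2$, so that $t(\id)=1$ and $|t(\Phi)|\leqslant\|\Phi\|$.

Let $R:A\to A$ be bounded and let $x\in X$. Choose continuous functions $f_j:X\to[0,1]$, each equal to $1$ near $x$, whose supports shrink to $x$. For $a\in A$ and $\psi\in A^*$, the functional $f\mapsto\psi(fa)$ is a measure on $X$, and $\psi(f_ja)$ converges to its mass at $x$. Hence $\lim_jR(f_ja)(x)$ exists and does not depend on $(f_j)$. It is zero if $a(x)=0$, since then $\|f_ja\|\to0$. We can therefore define $R_x:A_x\to A_x$ and $\tau_R:X\to\cc$ by
\[
R_x(a(x))=\lim_jR(f_ja)(x),\qquad\tau_R(x)=t(R_x).
\]
In a chart at $x$, the map $R_x$ is the norm limit of the maps
\begin{equation}\label{approx}
a\mapsto R(f_j(a\otimes1))(x),\qquad a\in A_x.
\end{equation}
Clearly $\tau_R$ is linear in $R$ and $\tau_\id=1$.

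\begin{lemma}\label{base}
Let $T:A\to E$ and $S:E\to A$ be bounded, where $E$ is a Banach space. Let $R=ST$ and $\ee>0$.
\begin{enumerate}[(i)]
\item If $E$ is isomorphic to a Hilbert space, $\{|\tau_R|\geqslant\ee\}$ is finite.
\item If $E^*$ is separable, $\{|\tau_R|\geqslant\ee\}$ is countable.
\item If $E$ is isomorphic to a Banach lattice, $d$ is bounded on $\{|\tau_R|\geqslant\ee\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We may assume $E$ is a Hilbert space. If the set is infinite, it contains a sequence of points with pairwise disjoint neighborhoods. By \eqref{approx}, there are disjointly supported $a_j$ in the unit ball of $A$ with $\|Ra_j\|\geqslant\ee/2$. But averaging over signs gives $\sum_j\|Ta_j\|^2\leqslant\|T\|^2$.

$(ii)$ Let $\psi$ and $a$ range over countable dense subsets of $E^*$ and $A$. The measures $f\mapsto\psi(T(fa))$ have countably many atoms altogether. At any other point $x$, the sequence $T(f_ja)$ is weakly null for every $a\in A$, so $R_x=0$.

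$(iii)$ Let $\gamma(\Phi)$ denote the infimum of the products of the norms in factorizations of $\Phi$ through Banach lattices. Gordon and Lewis \cite{GL} proved that $\gamma(\id_{M_n})\geqslant c\sqrt n$ for an absolute constant $c>0$. Given $\Phi:M_n\to M_n$, put $\overline\Phi(a)=\int_{U(n)}u^*\Phi(uau^*)u\,du$. Then $t(\overline\Phi)=t(\Phi)$. A factorization of $\Phi$ through a lattice $\Lambda$ gives one of $\overline\Phi$ through $C(U(n),\Lambda)$, so $\gamma(\overline\Phi)\leqslant\gamma(\Phi)$. By Schur's lemma, $\overline\Phi$ multiplies the traceless matrices by a scalar $\alpha$ and the unit by a scalar $\beta$, where $|\alpha|,|\beta|\leqslant\gamma(\Phi)$. Since $\alpha\,\id=\overline\Phi+(\alpha-\beta)\tr(\cdot)1$, we get $|\alpha|c\sqrt n\leqslant3\gamma(\Phi)$. Therefore
\[
|t(\Phi)|\leqslant|\alpha|+|\beta|n^{-2}\leqslant(3/c+1)\gamma(\Phi)n^{-1/2}.
\]
The maps \eqref{approx} have $\gamma$ bounded independently of $x$ and $j$, so $|\tau_R|\,d^{1/2}$ is bounded.
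\end{proof}

The next theorem says that, after a finite partition of $X$, the function $\tau_R$ is locally determined up to a small error by a finite part of the factorization.

\begin{theorem}\label{local}
Let $C$ be a $C^*$-algebra with an approximate unit of projections $p_1\leqslant p_2\leqslant\ldots$, and put $Q_nc=(1-p_n)c(1-p_n)$. Let $T:A\to C$ and $S:C\to A$ be bounded, and put $R=ST$ and $R_n=S(\id-Q_n)T$. For every $\ee>0$, the set $\{|\tau_R|\geqslant4\ee\}$ is covered by finitely many locally closed sets $Z$ with the following property: each point of $Z$ has a neighborhood in $Z$ which is contained in $\{|\tau_{R_n}|\geqslant\ee\}$ for some $n$.
\end{theorem}

\begin{proof}
By homogeneity, assume $\|S\|,\|T\|\leqslant1$. For closed $F\subset X$, let $F'$ be the closed set of those $x\in F$ which satisfy at least one of the following.
\begin{enumerate}[(a)]
\item The oscillation of $\tau_R$ on every neighborhood of $x$ in $F$ exceeds $2\ee$.
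\item For every $n$, the point $x$ lies in the closure of $F\cap\{|\tau_{SQ_nT}|>\ee\}$.
\end{enumerate}
Let $X_0=X$ and $X_{i+1}=X_i'$. We claim that $X_N=\varnothing$ if $N>5/\ee$. Granting this, let $Z_i$ be the closure in $X_i\setminus X_{i+1}$ of its intersection with $\{|\tau_R|\geqslant4\ee\}$. At a point of $Z_i$, both (a) and (b) fail for $F=X_i$. So on a neighborhood of that point in $Z_i$ we have $|\tau_R|\geqslant2\ee$ and, for some $n$, $|\tau_R-\tau_{R_n}|\leqslant\ee$. Thus the sets $Z_i$, $i<N$, are as required.

To prove the claim, suppose $x_0\in X_N$ and fix $\delta>0$. For $0\leqslant i\leqslant N$ we choose points $x_i\in X_{N-i}$ and charts at $x_i$, with domains $V_0\supset\ldots\supset V_N$. The chart at $x_i$ will identify $A_{x_i}$ with a unital subalgebra
\[
E_i=M_{k_0}\otimes\ldots\otimes M_{k_i}
\]
of $A_{V_i}$, and restriction to $V_{i+1}$ will carry $E_i$ onto $E_i\otimes1\subset E_{i+1}$. This compatibility is obtained by choosing the next chart in the relative commutant of $E_i$. We also choose continuous $f_i:X\to[0,1]$, supported in $V_i$, and open neighborhoods $O_i$ of $x_i$ on which $f_i=1$, such that $V_{i+1}\subset O_i$ and
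\begin{equation}\label{est1}
\|R(f_ia)(y)-(R_{x_i}a)(y)\|\leqslant\delta\|a\|\qquad(a\in E_i,\ y\in O_i).
\end{equation}
By \eqref{approx}, this holds if first the support of $f_i$, and then $O_i$, are small enough.

Suppose these choices are made up to some $i<N$. Recall that $x_i\in X_{N-i-1}'$. If (a) holds at $x_i$, choose $x_{i+1}\in O_i\cap X_{N-i-1}$ with
\[
|\tau_R(x_{i+1})-\tau_R(x_i)|>\ee,
\]
and then choose $V_{i+1}$, $f_{i+1}$, $O_{i+1}$ as above. Otherwise call $i$ \emph{exceptional}. In this case take $n$ larger than all indices of projections used so far. By (b), choose $x_{i+1}\in O_i\cap X_{N-i-1}$ with $|\tau_{SQ_nT}(x_{i+1})|>\ee$. After choosing the chart, take the support of $f_{i+1}$ so small that, in addition, the map $a\mapsto SQ_nT(f_{i+1}a)(x_{i+1})$ on $E_{i+1}$ has $|t|>\ee$. If $n'>n$ is large and $q_i=p_{n'}-p_n$, then the map
\[
\Psi_i(a)=S\bigl(q_iT(f_{i+1}a)q_i\bigr)(x_{i+1}),\qquad a\in E_{i+1},
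\]
also satisfies $|t(\Psi_i)|>\ee$. Finally, take $O_{i+1}$ so small that, in addition,
\begin{equation}\label{est2}
\bigl\|S\bigl(q_iT(f_{i+1}a)q_i\bigr)(y)-(\Psi_ia)(y)\bigr\|\leqslant\delta\|a\|\qquad(a\in E_{i+1},\ y\in O_{i+1}).
\end{equation}
This completes the construction. The projections $q_i$ are pairwise orthogonal, $f_0\geqslant\ldots\geqslant f_N$, and $x_N$ belongs to every $O_i$.

We now read off all of these traces at the single point $x_N$. Let $\xi_j\in\cc^{k_j}$ be independent, uniformly distributed unit vectors. Let $e_j$ be the projection onto $\cc\xi_j$, and put
\[
h_j=(1+1/k_j)e_j-(1/k_j)1.
\]
The standard second moment formula $\mathbb E[\langle b\xi_j,\xi_j\rangle e_j]=(b+k_j\tr(b)1)/(k_j(k_j+1))$ gives
\[
\mathbb E[\langle b\xi_j,\xi_j\rangle h_j]=b/k_j^2\qquad(b\in M_{k_j}).
\]
Let $\phi$ be the vector state of $E_N=A_{x_N}$ given by $\xi_0\otimes\ldots\otimes\xi_N$. We regard it also as a state of $A$ and of each $E_i$. With $g_i=h_0\otimes\ldots\otimes h_i$, independence yields $\mathbb E[\phi(b)g_i]=b/\dim E_i$ for $b\in E_i$. Checking on maps of rank one, we deduce that
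\begin{equation}\label{moment}
\mathbb E\,\phi(\Phi(g_i))=t(\Phi)\qquad\text{for every linear }\Phi:E_i\to E_i.
\end{equation}

Put $z_i=f_ig_i\in A$, so that $\|z_i\|\leqslant1$. At each $y\in X$, the matrices $z_i(y)$ are self-adjoint and commute. On a suitable basis of joint eigenvectors they have the values $f_i(y)\lambda_0\cdots\lambda_i$, where each $\lambda_j$ is either $1$ or lies in $[-1/2,0)$. The sequence of products $\lambda_0\cdots\lambda_i$ has total variation at most $\frac32\sum_{l\geqslant0}2^{-l}=3$, and the sequence $(f_i(y))$ has total variation at most $1$. Hence, for scalars $\theta_i$ of modulus $1$,
\[
\Bigl\|\sum_{i<N}\theta_i(z_{i+1}-z_i)\Bigr\|\leqslant4,\qquad
\Bigl\|\sum_{i\text{ exceptional}}\theta_i\,q_iT(z_{i+1})q_i\Bigr\|\leqslant1,
\]
the second inequality by orthogonality of the $q_i$. Apply $\phi\circ R$ to the first sum and $\phi\circ S$ to the second, and take expectations. By \eqref{est1}, \eqref{est2} and \eqref{moment}, suitable non-random choices of the $\theta_i$ give
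\[
\sum_{i<N}|\tau_R(x_{i+1})-\tau_R(x_i)|\leqslant4+2N\delta,\qquad
\sum_{i\text{ exceptional}}|t(\Psi_i)|\leqslant1+N\delta.
\]
Every $i<N$ contributes more than $\ee$ to one of these sums. Thus $N\ee\leqslant5+3N\delta$, and the claim follows since $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nulltheorem}]
Call $w$ \emph{good} if the theorem holds for $w$. The empty word is good, since then $B=0$. Suppose $u,v$ are good and $D_{uv}(Y)=\varnothing$. With $F=D_u(Y)$, we have $D_u(Y\setminus F)=D_v(F)=\varnothing$. By \eqref{split}, $R=R'+R''$, where $R'$ factors through $\kk\otimes B_{Y\setminus F}$ and $R''$ through $\kk\otimes B_F$. So $\{|\tau_R|\geqslant\ee\}$ is contained in the union of a $u$-null set and a $v$-null set. Hence $uv$ is good. By Lemma \ref{tails} and induction on length, it remains to treat single letters, and indecomposable words all of whose proper initial segments are good.

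By \eqref{pou}, $R$ factors through $C=\bigoplus_i\kk\otimes B_i$, where $B_i=B_{K_i}$ and the $K_i\subset Y$ are compact. Let $e_n\in\kk$ be the projection onto the first $n$ coordinates. Let $p_n\in C$ equal $e_n\otimes1$ in the first $n$ summands and $0$ in the others. Theorem \ref{local} covers $\{|\tau_R|\geqslant4\ee\}$ by finitely many locally closed sets $Z$. To show that $D_w(Z)=\varnothing$, it suffices to show that $D_w(O)=\varnothing$ whenever $O$ is locally closed and contained in some $\{|\tau_{R_n}|\geqslant\ee\}$. Note that $R_n$ factors through the range of the projection $\id-Q_n$, which is contained in $\bigoplus_{i\leqslant n}\kk\otimes B_i$.

If $w=\lc$, then each $B_i$ is finite dimensional. The range of $\id-Q_n$ consists of finitely many rows and columns, so it is isomorphic to a Hilbert space. By Lemma \ref{base}$(i)$, $O$ is finite.

If $w=\lp$, then $Y$ is countable. So $C^*$ is a countable $\ell_1$-sum of spaces of trace class operators, and is separable. By Lemma \ref{base}$(ii)$, $O$ is countable.

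If $w=\lm$, then $d$ is bounded on each $K_i$. In this case we use Lemma \ref{subhom} before applying Theorem \ref{local}, to replace each $B_i$ by a unital commutative algebra $C(Z_i)$. The matrix factors are absorbed by $\kk$. The range of $\id-Q_n$ is then isomorphic to the lattice $\bigoplus_{i\leqslant n}C(Z_i,\ell_2)$. By Lemma \ref{base}$(iii)$, $d$ is bounded on $O$.

Last, let $w$ be indecomposable. By compactness, there is a proper initial segment $u$ of $w$ with $D_u(K_i)=\varnothing$ for all $i\leqslant n$. As $u$ is good, $O$ is $u$-null. By Lemma \ref{null}, $D_{u^k}(O)=\varnothing$ for some $k$. Since $u^k\preceq w$, we get $D_w(O)=\varnothing$.
\end{proof}

\begin{corollary}\label{necessity}
Let $A,B\in\uu$. If $A$ is isomorphic to a complemented subspace of $\kk\otimes B$, then $I(A)\subset I(B)$. If $A$ is isomorphic to a complemented subspace of $B$, then also $J(A)\subset J(B)$.
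\end{corollary}

\begin{proof}
If $w\notin I(B)$, then $D_{w^k}(Y)=\varnothing$ for some $k$. Theorem \ref{nulltheorem} applied to $R=\id$ shows that $X$ is $w^k$-null. By Lemma \ref{null}, $w\notin I(A)$.

Now suppose $\id_A$ factors through $B$ and $w\notin J(B)$. Then $d$ is bounded on $F=D_{w^k}(Y)$ for some $k$. Write $\id=R'+R''$, where $R'$ factors through $B_{Y\setminus F}$ and $R''$ through $B_F$. By \eqref{pou} and Lemma \ref{subhom}, $R''$ factors through a space $\bigoplus_iM_r\otimes C(Z_i)$ with $r$ fixed, and this space is isomorphic to a lattice. By Lemma \ref{base}$(iii)$, there is $n$ such that $|\tau_{R'}|\geqslant1/2$ on the open set $\{d>n\}$. This set is therefore $w^k$-null. By Lemma \ref{null}, it is disjoint from $D_{w^{kl}}(X)$ for some $l$. Hence $w\notin J(A)$.
\end{proof}

\section{Completely positive factorizations}

Let $A\in\uu$ be unital. Say $w$ \emph{controls} $A$ \emph{with constant} $k$ if $A\sqsubseteq M_k\otimes B$ for every unital $B\in\uu$ with $|D_w(Y)|\geqslant k$. Say $w$ \emph{controls} $A$ if this holds for some $k$. In this case every $w'\succeq w$ controls $A$ with the same constant, and $w$ controls every non-zero quotient of $A$. We will show that controlling words can be concatenated along a closed set. First we describe a factorization near one point.

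\begin{lemma}\label{finite}
Let $A,B\in\uu$ be unital, and let $T,S$ witness $A\sqsubseteq B$. Fix $x\in X$, a finite set $\mathcal A$ of unitaries in $A$, and a finite set $\mathcal B\subset B$. There are finitely many points $y_l\in Y$, isometries $V_l:H_x\to H_{y_l}$, and numbers $t_l>0$ with sum $1$ such that, with $P_l=1-V_lV_l^*$,
\begin{align*}
(Sb)(x)&=\sum_lt_lV_l^*b(y_l)V_l&&(b\in\mathcal B),\\
(Ta)(y_l)&=V_la(x)V_l^*+P_l(Ta)(y_l)P_l&&(a\in\mathcal A).
\end{align*}
\end{lemma}

\begin{proof}
Enlarge $\mathcal A$ so that it is closed under adjoints and its values at $x$ generate $A_x$. Enlarge $\mathcal B$ to contain $1$ and $T(\mathcal A)$. Completely positive maps $B\to A_x$ correspond linearly to positive functionals on $M_{d(x)}\otimes B$ \cite[Chapter 6]{Pa}, and pure states correspond to maps of the form $b\mapsto G^*b(y)G$. The restrictions of the states to the finite dimensional space $M_{d(x)}\otimes\operatorname{span}\mathcal B$ form a compact convex set. It is the convex hull of its extreme points, and these are restrictions of pure states. So there are finitely many $y_l$ and non-zero $G_l:H_x\to H_{y_l}$ with
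\[
(Sb)(x)=\sum_lG_l^*b(y_l)G_l\qquad(b\in\mathcal B).
\]
Taking $b=1$ shows that the column $G=(G_l)$ is an isometry. For $a\in\mathcal A$, it compresses the contraction $\bigoplus_l(Ta)(y_l)$ to the unitary $a(x)$. This forces $(Ta)(y_l)G_l=G_la(x)$ for each $l$, and the same holds for $a^*$. Consequently $G_l^*G_l$ commutes with $A_x$, so it is a scalar $t_l$. Take $V_l=t_l^{-1/2}G_l$. The two intertwining relations give the second formula.
\end{proof}

The covering in the next proof is of the kind used in the Borsuk--Dugundji extension theorem.

\begin{lemma}\label{glue}
Let $A\in\uu$ be unital, let $F\subset X$ be closed and non-empty, and put $U=X\setminus F$. If $v$ controls $A_F$ and $u$ controls $A_K$ for every non-empty compact $K\subset U$, then $u\lm v$ controls $A$.
\end{lemma}

\begin{proof}
Suppose $v$ controls $A_F$ with constant $k$. Let $B_0\in\uu$ be unital, with spectrum $Y$ satisfying $|D_{u\lm v}(Y)|\geqslant k$. We show that $A\sqsubseteq B$, where $B=M_k\otimes B_0$. Put $H=D_u(Y)$ and $G=D_\lm(H)$. Since $|D_v(G)|\geqslant k$, there are maps $T,S$ witnessing $A_F\sqsubseteq B_G$. Fix metrics on $X$ and $Y$.

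We begin with an observation.
\begin{itemize}
\item[$(*)$] Let $B_V=B_y\otimes B'$ be a chart at $y\in G$, let $O\subset V$ be an open neighborhood of $y$, and let $K\subset U$ be compact and non-empty. Then $A_K\sqsubseteq B'_L$ for some compact $L\subset O\setminus G$.
\end{itemize}
Indeed, suppose $u$ controls $A_K$ with constant $n$. The dimension function of $B'$ is lower semicontinuous and unbounded on $H\cap O$. By Lemma \ref{baire}, it is unbounded on $(H\setminus G)\cap O$. Choose $n$ distinct points of this set at which it is at least $n$. Choose charts $B'_{L_i}=M_{n_i}\otimes B_i$ at these points, with pairwise disjoint domains $L_i\subset O\setminus G$. Each $D_u(L_i)$ is non-empty, so $A_K\sqsubseteq M_n\otimes\bigoplus_iB_i\sqsubseteq\bigoplus_iB'_{L_i}$. This proves $(*)$ with $L=\bigcup_iL_i$.

Next we cover $U$. Fix a dense sequence $(a_i)$ in the unitary group of $A$ and a dense sequence $(b_i)$ in $B$. Let $\hat a_i\in B$ extend $T(a_i|_F)$, and let $\hat b_i\in A$ extend $S(b_i|_G)$. Fix a chart of $A$ at each $x\in F$. Say a compact set $K$ is $n$-\emph{close} to $x$ if it lies in the domain of this chart and
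\[
\|a|_K-a(x)\otimes1\|<1/n\qquad\text{for }a\in\{a_i,\hat b_i:i\leqslant n\}.
\]
For each $n$, the points having a compact neighborhood which is $n$-close to some point of $F$ form an open set containing $F$. For $z\in U$, let $n(z)$ be the largest $n\leqslant1/\operatorname{dist}(z,F)$ for which $z$ lies in this set, or $0$ if there is none. Then $n(z)\to\infty$ as $\operatorname{dist}(z,F)\to0$. Choose a compact neighborhood of $z$ within distance $\operatorname{dist}(z,F)/2$ of $z$, which is $n(z)$-close to a point of $F$ if $n(z)>0$. Let $(\varphi_j)$ be a partition of unity on $U$ subordinate to these neighborhoods, whose supports $K_j$ are compact, non-empty, and locally finite in $U$. We obtain integers $n_j\geqslant0$, only finitely many below any given bound, such that $K_j$ is $n_j$-close to a point $x_j\in F$ whenever $n_j>0$.

If $n_j>0$, write $A_{K_j}=A_{x_j}\otimes A'_j$ using the chart at $x_j$. Apply Lemma \ref{finite} to $T,S$, the point $x_j$, and the sets $\{a_i|_F:i\leqslant n_j\}$ and $\{b_i|_G:i\leqslant n_j\}$. This gives $y_{jl}\in G$, $V_{jl}$, $P_{jl}$ and $t_{jl}$. For the finitely many $j$ with $n_j=0$, use $\cc$ in place of $A_{x_j}$, so that $A_j'=A_{K_j}$. For these $j$ take a single point $y_{j1}\in G$, any isometry $V_{j1}:\cc\to H_{y_{j1}}$, the corresponding $P_{j1}$, and $t_{j1}=1$.

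Since $A'_j\sqsubseteq A_{K_j}$, we can use $(*)$ to choose successively compact sets $L_{jl}\subset Y\setminus G$ with the following properties.
\begin{enumerate}[(i)]
\item $L_{jl}$ lies within distance $1/j$ of $y_{jl}$, and is disjoint from the sets chosen earlier.
\item A chart at $y_{jl}$ gives $B_{L_{jl}}=B_{y_{jl}}\otimes B'_{jl}$, and $\|b|_{L_{jl}}-b(y_{jl})\otimes1\|<1/j$ for $b\in\{b_i,\hat a_i:i\leqslant j\}$.
\item There are maps $T_{jl},S_{jl}$ witnessing $A'_j\sqsubseteq B'_{jl}$.
\end{enumerate}
Disjointness can be arranged because the earlier sets are compact and miss $G$. The set $Y_0=G\cup\bigcup_{j,l}L_{jl}$ is closed, and $B_{Y_0\setminus G}=\bigoplus_{j,l}B_{L_{jl}}$.

For $a\in A$, define a field $\widetilde Ta$ on $Y_0$ to be $T(a|_F)$ on $G$ and
\[
\bigl(V_{jl}(\cdot)V_{jl}^*\otimes T_{jl}\bigr)(a|_{K_j})+\bigl(P_{jl}\,T(a|_F)(y_{jl})\,P_{jl}\bigr)\otimes1
\]
on $L_{jl}$. For $b\in B_{Y_0}$, define a field $\widetilde Sb$ on $X$ to be $S(b|_G)$ on $F$ and $\sum_j\varphi_js_j(b)$ on $U$, where
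\[
s_j(b)=\sum_lt_{jl}\bigl(V_{jl}^*(\cdot)V_{jl}\otimes S_{jl}\bigr)(b|_{L_{jl}})\in A_{K_j}.
\]
Both maps are u.c.p. into the algebras of all bounded fields. We check that their values lie in $B_{Y_0}$ and $A$, respectively.

Fix $i$, and let $j$ be such that $j\geqslant i$ and $n_j\geqslant i$. By Lemma \ref{finite}, the restriction of $\widetilde Ta_i$ to $L_{jl}$ is within $1/n_j$ of $\hat a_i(y_{jl})\otimes1$. It is therefore within $1/n_j+1/j$ of $\hat a_i|_{L_{jl}}$. Thus $\widetilde Ta_i-\hat a_i|_{Y_0}\in B_{Y_0\setminus G}$. Likewise, $s_j(b_i|_{Y_0})$ is within $1/j$ of $\hat b_i(x_j)\otimes1$, and so within $1/j+1/n_j$ of $\hat b_i|_{K_j}$. Thus
\[
\widetilde S(b_i|_{Y_0})-\hat b_i=\sum_j\varphi_j\bigl(s_j(b_i|_{Y_0})-\hat b_i|_{K_j}\bigr)\in A_U.
\]
By linearity and density, $\widetilde T$ maps $A$ into $B_{Y_0}$ and $\widetilde S$ maps $B_{Y_0}$ into $A$. Finally, $s_j(\widetilde Ta)=a|_{K_j}$ for all $a$ and $j$, so $\widetilde S\widetilde T=\id$. Hence $A\sqsubseteq B_{Y_0}\sqsubseteq B$.
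\end{proof}

\begin{proof}[Proof of Theorem \ref{controltheorem}]
We must show that a finite concatenation of members of $W(X)$ controls $A$. If $d$ is bounded, this follows from Lemma \ref{subhom}. For the remaining algebras we induct on $W(X)$, noting that $\lm\in W(X)$.

Take a chain as in Proposition \ref{uniform} for $Z=X$, and put $U_j=F_{j-1}\setminus F_j$. Let $K\subset U_j$ be compact and non-empty. Either $d$ is bounded on $K$, or Lemma \ref{baire} gives $W(K)\subsetneq W(U_j)\subset W(X)$. In both cases $A_K$ is controlled by a finite concatenation of members of $W(K)$. This concatenation belongs to $W(U_j)$.

Apply this to a sequence of compact subsets of $U_j$ such that every compact subset of $U_j$ is contained in one of them. We obtain words $v_1,v_2,\ldots\in W(U_j)$, and $u_j=v_1v_2\cdots$ controls $A_K$ for every non-empty compact $K\subset U_j$. Every $v_1\cdots v_n$ lies in $W(U_j)\subset W(X)$. By compactness of $X$,
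\[
D_{u_j}(X)=\bigcap_nD_{v_1\cdots v_n}(X)\neq\varnothing.
\]
The last set $U_s=F_{s-1}$ is compact, so $u_s$ controls $A_{F_{s-1}}$. Applying Lemma \ref{glue} to $A_{F_{s-2}},\ldots,A_{F_0}$ in turn, we find that $u_1\lm u_2\lm\cdots\lm u_s$ controls $A$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proposition}\label{sufficiency}
Let $A,B\in\uu$ be non-zero, with $Y$ infinite. If $I(A)\subset I(B)$ and $J(A)\subset J(B)$, then $c_0(A)\lesssim B$.
\end{proposition}

\begin{proof}
By Proposition \ref{uniform} and \eqref{split}, $A$ is completely isomorphic to a finite sum of algebras $A_U$ with $U$ uniform. It suffices to prove that $c_0(A_U)\lesssim B$ for each of these. For then $B\approx B\oplus c_0(A_U)$, and $B$ absorbs the summands one at a time.

Suppose first that $d$ is unbounded on $U$, so that $W(U)\subset J(B)$. By \eqref{pou}, $c_0(A_U)\lesssim\bigoplus_nC_n$, where each $C_n$ is of the form $A_K$ with $K\subset U$ compact and non-empty. By Theorem \ref{controltheorem}, $C_n$ is controlled by some $w_n\in W(U)$, say with constant $k_n$. Replacing $w_n$ by $w_1\cdots w_n$, we may assume that the sets $D_{w_n}(Y)$ decrease. Choose distinct points $y_j\in D_{w_j}(Y)$ with $d(y_j)\geqslant j$. These properties pass to subsequences. So we may assume that $(y_j)$ converges in the one point compactification of $Y$ to a point different from every $y_j$.

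Choose charts $B_{L_j}=B_{y_j}\otimes B_j$ at the points $y_j$, with pairwise disjoint domains which omit the limit point and converge to it. Then $L=\bigcup_jL_j$ is locally closed and $B_L=\bigoplus_jB_{L_j}$. Choose pairwise disjoint sets $N_n\subset\nn$ with $|N_n|=k_n$ and $\min N_n\geqslant\max\{n,k_n\}$. For $j\in N_n$ we have $y_j\in D_{w_n}(L_j)$ and $d(y_j)\geqslant k_n$. Therefore
\[
C_n\sqsubseteq M_{k_n}\otimes\bigoplus_{j\in N_n}B_j\sqsubseteq\bigoplus_{j\in N_n}B_{L_j}.
\]
All maps involved are complete contractions, so $\bigoplus_nC_n\lesssim B_L\lesssim B$.

Now suppose that $d$ is bounded on $U$, and let $r$ be a common multiple of its values there. Since $M_r\approx\ell_\infty^{r^2}$, Lemma \ref{subhom} and \eqref{pou} give $c_0(A_U)\lesssim\bigoplus_nC(Z_n)$, where each $Z_n$ comes with $w_n\in W(U)\subset I(B)$ and $k_n\in\nn$ as in that lemma. For every $w\in I(B)$ the set $D_w(Y)$ is infinite. This is the hypothesis if $w$ is empty, and follows from $D_{ww}(Y)\neq\varnothing$ otherwise. We can thus repeat the preceding construction, omitting the condition $d(y_j)\geqslant j$. It gives $C(Z_n)\sqsubseteq\bigoplus_{j\in N_n}B_{L_j}$, and we conclude as before.
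\end{proof}

We will use the following rules, immediate from the definitions. For non-zero $A,B\in\uu$,
\begin{equation}\label{rules}
\begin{gathered}
I(A\oplus B)=I(A)\cup I(B),\qquad J(A\oplus B)=J(A)\cup J(B),\\
I(\kk_0\otimes B)=J(\kk_0\otimes B)=I(\kk\otimes B)=I(B),\qquad I(A^+)=I(A),\qquad J(A^+)=J(A).
\end{gathered}
\end{equation}

\begin{proof}[Proof of the Main Theorem]
$(i)$ If $A$ is isomorphic to a complemented subspace of $B$, the two inclusions hold by Corollary \ref{necessity}. Since $B$ is infinite dimensional, $Y$ is infinite, and the inclusions imply $A\lesssim B$ by Proposition \ref{sufficiency}. It follows that isomorphic algebras have equal invariants. Proposition \ref{sufficiency} also gives $c_0(A)\lesssim A$ and $c_0(B)\lesssim B$. So if the invariants are equal, $A\approx B$ by \eqref{pel}.

$(ii)$ Take $A_0,B_0\in\uu$ as in Proposition \ref{stable}. If $A$ is isomorphic to a complemented subspace of $B$, then $\id_{A_0}$ factors through $\kk\otimes B_0$, and $I(A)\subset I(B)$ by Corollary \ref{necessity}. Conversely, suppose this inclusion holds. As $J(A_0)\subset I(A_0)$, Proposition \ref{sufficiency} and \eqref{rules} give
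\[
A_0\lesssim\kk_0\otimes B_0\lesssim\kk\otimes B_0.
\]
Tensoring with $\kk$ yields $A\lesssim B$. The assertion about isomorphism again follows from \eqref{pel}.
\end{proof}

\begin{proof}[Proof of the Main Corollary]
By Milutin's lemma, $C(K)\sqsubseteq C[0,1]$ for every compact metric $K$, so $(iii)$ implies $(ii)$. Since $\lm\notin I(C[0,1])$, Corollary \ref{necessity} and Proposition \ref{stable} show that $(ii)$ implies $(i)$.

Assume $(i)$. No word in $I(A)$ contains $\lm$, and the other two derivations depend only on the topology. Hence $I(A)=I(C(K))$, where $K$ is the one point compactification of $X$. If $A$ is stable, the Main Theorem gives $A\approx\kk\otimes C(K)$. Let $A$ be locally unital. If $J(A)$ is empty, then $A\approx C(K)$. If $\lp\in J(A)$, then $d$ is unbounded on the perfect kernel of $X$, so $J(A)=I(C(L))$ with $L=[0,1]$. In the remaining case $J(A)=\{\lc^\alpha:\alpha<\gamma\}$ for some $\gamma>0$. This ordinal is countable, because $D_{\lc^\alpha}(X)$ equals the perfect kernel for some countable $\alpha$. Since $\alpha<\gamma$ implies $\alpha\cdot2<\gamma$, it is a power of $\omega$. Thus $J(A)=I(C(L))$ with $L=[0,\omega^\gamma]$. In the last two cases, \eqref{rules} and the Main Theorem give $A\approx C(K)\oplus(\kk_0\otimes C(L))$.
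\end{proof}

\section{Closing remarks}

We first describe the simplest isomorphism type which is not among the models of the Main Corollary. Put
\[
E_0=\cc,\qquad E_{n+1}=(\kk_0\otimes E_n)^+,\qquad E=\bigoplus_nE_n.
\]
By induction, both $D_{\lc^n}$ and $D_{\lm^n}$ reduce the spectrum of $E_n$ to a single point of dimension $1$. So $I(E)=J(E)$ is the set of finite words in $\lc$ and $\lm$, and $E$ is not isomorphic to a complemented subspace of $\kk\otimes C[0,1]$. The unital algebras $E^+$ and $(\kk_0\otimes C_0[0,\omega^\omega))^+$ both have spectrum homeomorphic to $[0,\omega^\omega]$, and each has infinitely many irreducible representations of every finite dimension. Thus they have isometric duals and, by \cite{CY}, the same Szlenk index. Nevertheless they are not isomorphic.

More generally, suppose $A\in\uu$, $\lc\in I(A)$ and $\lc^\omega\notin I(A)$. Then $I(A)$ contains only finite words omitting $\lp$. If $\lm\in I(A)$, both invariants agree with those of $E$. Otherwise $I(A)=\{\lc^n:n\geqslant0\}$, and $J(A)$ is empty, consists of the empty word alone, or equals $I(A)$. Hence $A$ is isomorphic to exactly one of
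\[
C[0,\omega^\omega],\qquad C[0,\omega^\omega]\oplus\kk_0,\qquad\kk_0\otimes C[0,\omega^\omega],\qquad E.
\]

At the next level it is no longer enough to iterate each derivation separately. Put
\[
A_0=\cc,\qquad A_{n+1}=(\kk_0\otimes C[0,\omega^\omega]\otimes A_n)^+,\qquad A=\bigoplus_nA_n.
\]
Induction shows that the spectrum of $A_n$ has Cantor--Bendixson index less than $\omega^2$, that $D_{\lm^n}$ reduces it to the adjoined point, and that this point survives $D_{(\lc^\omega\lm)^n}$. Let $B=E\oplus(\kk_0\otimes C[0,\omega^{\omega^2}])$. The constant words in each of $I(A)$, $J(A)$, $I(B)$ and $J(B)$ are the $\lc^\alpha$ with $\alpha<\omega^2$ and the $\lm^n$ with $n<\omega$. However, $\lc^\omega\lm\in I(A)\setminus I(B)$, so $A$ is not isomorphic to a complemented subspace of $\kk\otimes B$.

Part $(i)$ of the Main Theorem also applies to some algebras whose spectrum is not Hausdorff. If an algebra has a finite chain of ideals whose successive quotients belong to $\uu$, then by \cite{CE} it is completely isomorphic to the direct sum of these quotients, which belongs to $\uu$. Among the infinite dimensional algebras of this kind, the unions of the sets $I$ and of the sets $J$ of the quotients are therefore complete invariants. This class includes all separable subhomogeneous algebras of infinite dimension.

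We have not classified arbitrary separable type I algebras. The partitions of unity in \eqref{pou} and in Lemma \ref{glue} require the Hausdorff property. Even with that property, an algebra which is neither locally unital nor stable need not have charts or reduce to an algebra which does, and our arguments leave that case open.

\end{document}
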